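\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}

\newcommand{\UJ}{\mathrm{UJ}}
\newcommand{\rev}{\operatorname{rev}}

\title{A short proof of the classification of group gradings on the Jordan algebra of upper triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be any field of characteristic not 2 and let $G$ be any group. Koshlukov and Yasumura proved that every $G$-grading on the Jordan algebra $\UJ_n$ of upper triangular matrices is isomorphic to an elementary or to a mirror type grading. They also found the isomorphism classes and showed that graded identities separate them. We give a short, self-contained proof of all three results, with no induction on $n$. One trace computation determines the grading modulo the radical, and an explicit formula lifts it to the diagonal. We also correct one point: the support is commutative except for some mirror type gradings on $\UJ_2$.
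\end{abstract}

\section*{Introduction}
Group gradings are a basic tool in Lie theory and in the theory of polynomial identities. For the classical simple algebras they are well understood, see the monograph \cite{EK}. Among the algebras with a nonzero radical, those formed by triangular matrices have received particular attention.

A grading by a group $G$ on a not necessarily associative algebra $A$ is a decomposition into subspaces $A=\bigoplus_{g\in G}A_g$ with $A_gA_h\subseteq A_{gh}$. The nonzero elements of $A_g$ are called homogeneous of degree $g$, and the degrees that occur form the support. A subspace is graded if it is spanned by homogeneous elements. Two gradings on $A$ are isomorphic if some automorphism of $A$ maps each component of the first onto the component of the same degree of the second.

The gradings on the associative algebra $UT_n$ of upper triangular matrices were classified in \cite{VKV,VZ}. For the Jordan algebra $\UJ_n$, the $\mathbb Z_2$-gradings with $n=2$ were found in \cite{KM}, and the general problem was solved by Koshlukov and Yasumura.

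\begin{Thm}[\cite{KY}]\label{main}
Let $G$ be a group and let $K$ be a field, $\operatorname{char}K\ne2$. Each $G$-grading on $\UJ_n$ is isomorphic to an elementary grading or to a mirror type (MT) grading. The support is commutative, except possibly for MT gradings with $n=2$. Two $G$-gradings on $\UJ_n$ are isomorphic exactly when they have the same graded identities.
\end{Thm}

The exception for $n=2$ is not made in \cite{KY}, but it is necessary, as the Example in Section~\ref{secMT} shows.

The proof in \cite{KY} splits off the first row and the last column by a chain of annihilators, diagonalizes two elements there, and continues by induction on $n$. The isomorphism problem is then solved with the help of the description of the automorphisms of $\UJ_n$ in \cite{BBC} and of a combinatorial theorem on permutations of sequences from \cite{HY}. Kochetov and Yasumura \cite{KoY} gave a second approach, which covers block-triangular matrices and goes through the gradings on $\mathfrak{sl}_n$. In the Jordan case it requires $G$ abelian and $K$ algebraically closed of characteristic 0. Shorter proofs for the Lie algebra of triangular matrices appear in \cite{KYLie}. The recent paper \cite{KSY} treats the products $xy+\lambda yx$ with $\lambda\ne0,\pm1$, and the Jordan product in infinite dimension, where only elementary gradings arise.

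Here we prove Theorem~\ref{main}, together with the list of isomorphism classes, using only linear algebra. Finite fields are included. Three arguments account for the simplification.
\begin{enumerate}
\item An operator that shifts degrees has trace zero. Applied to the quotients of successive powers of the radical, this familiar fact gives an equation in $K[z]$ from which the two families of gradings can be read off (Lemma~\ref{trace}).
\item All diagonal idempotents are lifted at once (Lemma~\ref{lift}). Reducing the problem to idempotents is the method of \cite{VZ}, also used in \cite{KSY}. The formula we use is adapted from L\"owdin's symmetric orthogonalization \cite{L}.
\item The theorem of \cite{HY} is replaced by the evaluation of a single word in two letters (Theorem~\ref{iso}). This uses an easy case of a theorem of Cohn \cite{C}, whose proof we include.
\end{enumerate}
Sections~\ref{secN}--\ref{secMT} are preparatory and adapt arguments of \cite{KY}. The new proofs are in Sections~\ref{secG} and~\ref{secI}.

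\section{Notations}\label{secN}
Throughout, $n\ge2$, since $\UJ_1$ has only the trivial grading. We write $A=\UJ_n$ for the space $UT_n$ with the product $x\circ y=xy+yx$, and $(x,y,z)=(x\circ y)\circ z-x\circ(y\circ z)$ for the associator. Juxtaposition means the matrix product, $I$ is the identity matrix, $e_{ij}$ are the matrix units, and $x_{ij}$ are the entries of $x$. We shall use the formulas
\begin{gather}
2x^{k+1}=x\circ x^k,\qquad 2xyx=x\circ(x\circ y)-x^2\circ y,\label{jordan}\\
e_{ii}\circ(e_{jj}\circ x)=e_{jj}\circ(e_{ii}\circ x)=x_{ij}e_{ij}\qquad(i<j).\label{peirce}
\end{gather}

Put $i'=n+1-i$. The rule $e_{ij}^*=e_{j'i'}$ defines an involution of $UT_n$, hence an automorphism of $A$. For $i\le j$ let $Y_{ij}^\pm=e_{ij}\pm e_{ij}^*$. Note that $Y^-_{ij}=0$ exactly when $j=i'$.

Let $D$ be the space of diagonal matrices, let $D^\pm=\{d\in D\mid d^*=\pm d\}$, and let $\bar x\in D$ be the diagonal part of $x\in A$. Conjugation by a suitable diagonal matrix multiplies $e_{12},\dots,e_{n-1,n}$ by any prescribed nonzero scalars, and it fixes $D$ pointwise.

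For $m\ge0$ let $J^m$ be the ideal spanned by the $e_{ij}$ with $j-i\ge m$, and put $J=J^1$. The neutral element of $G$ is $1$, and $\rev$ reverses a sequence or a word.

\begin{Lemma}\label{basic}
The following hold in every $G$-grading on $A$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $J$ is spanned by the associators of homogeneous elements, and every $J^m$ is graded.
\item $I\in A_1$.
\item If $x$ and $y$ are homogeneous and $x\circ y\ne0$, then their degrees commute.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Associators are trilinear and have zero diagonal, and $e_{ij}=(e_{ii},e_{ii},e_{ij})$ for $i<j$. Also $J^{m+1}=J\circ J^m$ for $m\ge1$.

(ii) Let $e$ be the component of $I$ in $A_1$. Comparing degrees in $I\circ x=2x$ gives $e\circ x=2x$ for homogeneous $x$, hence for all $x$. Take $x=I$.

(iii) This follows from $x\circ y=y\circ x$.
\end{proof}

\section{Elementary Gradings}
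A grading on $A$ is \emph{elementary} if every $e_{ij}$ is homogeneous. For a sequence $\eta=(g_1,\dots,g_{n-1})$ in $G$ write
\[
g_{ij}=g_ig_{i+1}\cdots g_{j-1}\quad(i<j),\qquad g_{ii}=1.
\]
If the $g_i$ commute pairwise, then $\deg e_{ij}=g_{ij}$ defines an elementary grading. We denote it by $(\UJ_n,1,\eta)$.

\begin{Lemma}\label{elem}
A grading with $D\subseteq A_1$ equals $(\UJ_n,1,\eta)$ for some $\eta$ with pairwise commuting entries.
\end{Lemma}
\begin{proof}
For $i<j$, formula \eqref{peirce} shows that $Ke_{ij}$ is the image of a degree-preserving operator. So $e_{ij}$ is homogeneous. Put $g_i=\deg e_{i,i+1}$. Since $e_{ij}\circ e_{jk}=e_{ik}$ for $i<j<k$, we have $\deg e_{ij}=g_{ij}$, and $g_{ij}$ commutes with $g_{jk}$. Thus for $i<j<n$ the element $g_i$ commutes with $g_{i+1,j}$ and with $g_{i+1,j+1}=g_{i+1,j}\,g_j$, and therefore with $g_j$.
\end{proof}

\section{MT Gradings}\label{secMT}
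A grading on $A$ is \emph{MT} if all nonzero $Y_{ij}^\pm$ are homogeneous and $\deg Y_{ij}^+\ne\deg Y_{ij}^-$ whenever $j\ne i'$.

Let $t\in G$ have order 2, let $\eta=\rev\eta$, and suppose that $t,g_1,\dots,g_{n-1}$ commute pairwise. The automorphism $*$ preserves each component of $(\UJ_n,1,\eta)$ and splits it into a symmetric and a skew part. Multiplying the degrees of the skew parts by $t$, we get an MT grading $(\UJ_n,t,\eta)$, in which
\begin{equation}\label{MT}
\deg Y_{ij}^+=g_{ij},\qquad \deg Y_{ij}^-=tg_{ij}\ \text{ if } j\ne i'.
\end{equation}

\begin{Ex}
The algebra $\UJ_2$ has the basis $I$, $a=e_{11}-e_{22}$, $b=e_{12}$, with $a\circ a=2I$ and $a\circ b=b\circ b=0$. Hence $\deg I=1$, $\deg a=t$, $\deg b=g_1$ is an MT grading for every $t$ of order 2 and every $g_1$. If $t$ and $g_1$ are distinct transpositions in $S_3$, the support is not commutative.
\end{Ex}

Accordingly, for $n=2$ we use the notation $(\UJ_2,t,\eta)$ for the grading \eqref{MT} even if $tg_1\ne g_1t$. In every other case the notation $(\UJ_n,t,\eta)$ includes the conditions on $t$ and $\eta$ stated in its construction.

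\begin{Lemma}\label{mirror}
Suppose that $D^+\subseteq A_1$ and $D^-\subseteq A_t$, where $t$ has order 2. Then conjugation by a diagonal matrix turns the grading into some $(\UJ_n,t,\eta)$.
\end{Lemma}
\begin{proof}
Let $i<j$. By \eqref{peirce},
\[
Y_{ii}^+\circ(Y_{jj}^+\circ x)+Y_{ii}^-\circ(Y_{jj}^-\circ x)=2(x_{ij}e_{ij}+x_{j'i'}e_{ij}^*).
\]
This operator in $x$ preserves degrees, so its image $V_{ij}=Ke_{ij}+Ke_{ij}^*$ is graded. If $j\ne i'$, take $d=Y^-_{ii}$ when $i\ne i'$ and $d=Y^-_{jj}$ when $i=i'$. Then $\deg d=t$ and
\begin{equation}\label{sign}
d\circ(\alpha e_{ij}+\beta e_{ij}^*)=\alpha e_{ij}-\beta e_{ij}^*.
\end{equation}

For each $i<n/2$ choose a homogeneous element $\alpha_ie_{i,i+1}+\beta_ie_{n-i,n-i+1}$ of $V_{i,i+1}$. Multiplication by $d$ changes degrees, so $\alpha_i\beta_i\ne0$ by \eqref{sign}. After a diagonal conjugation we may assume that all $\alpha_i$ and $\beta_i$ equal 1. For $i=n/2$ the space $V_{i,i+1}$ is spanned by $Y^+_{i,i+1}$. Thus every $Y^+_{i,i+1}=Y^+_{n-i,n-i+1}$ is homogeneous, say of degree $g_i=g_{n-i}$.

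For $i<j<k$ we have $Y^+_{ij}Y^+_{jk}=\lambda e_{ik}$, where $\lambda=2$ if $j\in\{i',k'\}$ and $\lambda=1$ otherwise. Adding to this equality its image under $*$ gives
\begin{equation}\label{prod}
Y^+_{ij}\circ Y^+_{jk}=\lambda Y^+_{ik}.
\end{equation}
Now \eqref{MT} follows from \eqref{prod} and \eqref{sign}.

By \eqref{prod}, the $g_i$ commute pairwise, exactly as in Lemma~\ref{elem}. By \eqref{sign}, $t$ commutes with $g_{ij}$ for $j\ne i'$, in particular with $g_i$ for $i\ne n/2$. If $n=2q\ge4$, then $t$ commutes with $g_{q-1}$ and with $g_{q-1,q+1}=g_{q-1}g_q$, hence also with $g_q$.
\end{proof}

\section{General gradings on $\UJ_n$}\label{secG}
Fix an arbitrary $G$-grading on $A$, and write $\bar A_g=\{\bar x\mid x\in A_g\}$. We show that the hypothesis of Lemma~\ref{elem} or of Lemma~\ref{mirror} holds modulo $J$, and then that it holds exactly after a conjugation.

\begin{Lemma}\label{trace}
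There is $t\in G$ such that $t^2=1$, $D^+\subseteq\bar A_1$ and $D^-\subseteq\bar A_t$.
\end{Lemma}
\begin{proof}
For $x\in A$ write $x_i=x_{ii}$ and $P_x=\sum_ix_iz^i\in K[z]$. We claim that
\begin{equation}\label{key}
P_xP_{y^*}+P_{x^*}P_y=0\qquad\text{if } x\in A_g,\ y\in A_h,\ gh\ne1.
\end{equation}
The operator $a\mapsto x\circ(y\circ a)-\frac12(x\circ y)\circ a$ multiplies degrees by $gh$. Its matrix in a homogeneous basis of $J^m/J^{m+1}$ therefore has zero diagonal, and its trace on this quotient is 0. On the other hand, the classes of the $e_{ij}$ with $j-i=m$ form a basis of eigenvectors, with eigenvalues
\[
(x_i+x_j)(y_i+y_j)-(x_iy_i+x_jy_j)=x_iy_j+x_jy_i.
\]
Hence $\sum_{j-i=m}(x_iy_j+x_jy_i)=0$ for $0\le m<n$. This sum is the coefficient of $z^{n+1\pm m}$ in
\[
P_xP_{y^*}+P_{x^*}P_y=\sum_{i,j=1}^n(x_iy_j+x_jy_i)z^{n+1+i-j},
\]
and \eqref{key} follows.

Now we use that $K[z]$ has no zero divisors. With $y=I$, equation \eqref{key} becomes $(P_x+P_{x^*})P_I=0$. Thus $\bar A_g\subseteq D^-$ for all $g\ne1$. If all these spaces vanish, then $\bar A_1=D$ and we take $t=1$.

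Otherwise choose $t\ne1$ and $x\in A_t$ with $\bar x\ne0$. As $P_{x^*}=-P_x$, equation \eqref{key} becomes $P_x(P_{y^*}-P_y)=0$. Thus $\bar A_h\subseteq D^+$ for all $h\ne t^{-1}$. It follows that $\bar A_h\subseteq D^+\cap D^-=0$ unless $h\in\{1,t^{-1}\}$. Therefore $t=t^{-1}$ and $D=\bar A_1+\bar A_t$, which forces $\bar A_1=D^+$ and $\bar A_t=D^-$.
\end{proof}

\begin{Lemma}\label{lift}
Let $t$ be as in Lemma~\ref{trace}. After conjugation by a unitriangular matrix we have $D^+\subseteq A_1$ and $D^-\subseteq A_t$.
\end{Lemma}
\begin{proof}
Consider the subalgebra $B=A_1+A_t$. Choose a linear map $\sigma\colon D\to B$ with $\overline{\sigma(d)}=d$, $\sigma(D^+)\subseteq A_1$ and $\sigma(D^-)\subseteq A_t$. Put
\[
p_i=\sigma(e_{ii})^n,\qquad S=p_1+\cdots+p_n,\qquad f_i=S^{-1/2}\,p_i\,S^{-1/2}.
\]
Here $S$ is unitriangular, and $S^{-1/2}=\sum_{k=0}^{n-1}\binom{2k}{k}4^{-k}(I-S)^k$ is given by the binomial series, whose coefficients lie in $\mathbb Z[\frac12]$. We have $\bar f_i=e_{ii}$ and $\sum_if_i=I$.

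By \eqref{jordan}, all these matrices are obtained from $I$ and the $\sigma(e_{ii})$ by Jordan operations, so they lie in $B$. We claim that
\begin{equation}\label{f}
f_i+f_{i'}\in A_1,\qquad f_i-f_{i'}\in A_t.
\end{equation}
This is clear if $t=1$. If $t\ne1$, let $\theta$ be the automorphism of $B$ equal to $1$ on $A_1$ and to $-1$ on $A_t$. Then $\theta\sigma(d)=\sigma(d^*)$. Hence $\theta(p_i)=p_{i'}$, $\theta(S)=S$ and $\theta(f_i)=f_{i'}$, which proves \eqref{f}.

The eigenvalue 0 of $\sigma(e_{ii})$ has algebraic multiplicity $n-1$, so $p_i$ and $f_i$ have rank one. Since $\sum_if_i=I$, the $n$ lines $f_iK^n$ span $K^n$, and their sum is direct. Thus the $f_i$ are the projections of this direct sum, that is, $f_if_j=\delta_{ij}f_i$. The unitriangular matrix $u=\sum_jf_je_{jj}$ then satisfies $f_iu=f_ie_{ii}=ue_{ii}$. So $x\mapsto u^{-1}xu$ sends $f_i\pm f_{i'}$ to $Y^\pm_{ii}$, and the lemma follows from \eqref{f}.
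\end{proof}

Applying Lemma~\ref{elem} if $t=1$, and Lemma~\ref{mirror} if $t\ne1$, we obtain the first two assertions of Theorem~\ref{main}.

\begin{Thm}\label{structure}
Each $G$-grading on $\UJ_n$ is isomorphic to some $(\UJ_n,t,\eta)$, which is elementary if $t=1$ and MT if $t\ne1$. The support generates an abelian group, except possibly when $n=2$ and $t\ne1$.\qed
\end{Thm}

\section{On the graded identities}\label{secI}
A \emph{graded identity} of a graded Jordan algebra is a Jordan polynomial in variables $x_k^{(g)}$, $g\in G$, that vanishes whenever each $x_k^{(g)}$ is given a value in the component of degree $g$. To produce such polynomials we use the following classical fact.

\begin{Lemma}[\cite{C}]\label{cohn}
For every nonempty associative word $w$ in two letters, $\{w\}=w+\rev w$ is a Jordan polynomial in these letters.
\end{Lemma}
\begin{proof}
We use induction on the length, the lengths 1 and 2 being clear. For a letter $a$ and a word $v$,
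\[
\{av\}+\{va\}=a\circ\{v\},\qquad \{ava\}=a\{v\}a.
\]
Work modulo Jordan polynomials. By the first equality, a cyclic shift of $w$ by one place changes the sign of $\{w\}$. By the second and \eqref{jordan}, $\{w\}\equiv0$ if some cyclic shift of $w$ begins and ends with the same letter. If there is no such shift, then $w=(ab)^k$. Its shift by one place is $\rev w$, so $\{w\}\equiv-\{w\}$, and again $\{w\}\equiv0$.
\end{proof}

We treat isomorphisms and identities together. The isomorphisms in the next proof come from \cite{KY}, as do the ideas of detecting $t$ by a power, substituting associators, and passing to cosets of $\langle t\rangle$.

\begin{Thm}\label{iso}
Let $\Gamma=(\UJ_n,t,\eta)$ and $\Delta=(\UJ_n,s,\mu)$, where $\eta=(g_1,\dots,g_{n-1})$ and $\mu=(h_1,\dots,h_{n-1})$. The following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\Gamma$ and $\Delta$ are isomorphic.
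\item $\Gamma$ and $\Delta$ have the same graded identities.
\item Either $s=t=1$ and $\mu\in\{\eta,\rev\eta\}$; or $s=t\ne1$, $h_i\in\{g_i,tg_i\}$ for all $i$, and $h_{n/2}=g_{n/2}$ if $n$ is even.
\end{enumerate}
\end{Thm}
\begin{proof}
(c)$\Rightarrow$(a). If $t=1$, use the identity map or $*$. If $t\ne1$, use the diagonal conjugation that changes the sign of $e_{i,i+1}$ when $i<n/2$ and $h_i\ne g_i$, and fixes the other $e_{k,k+1}$. For $i\le n/2$ it sends $Y^+_{i,i+1}$ to itself if $h_i=g_i$, and to $-Y^-_{i,i+1}$ otherwise. In both cases the image has degree $g_i$ in $\Delta$. So the map preserves the degrees on $D^+$, $D^-$ and the $Y^+_{i,i+1}$, and these generate $\UJ_n$ by \eqref{peirce}.

(a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(c). The power $(x^{(g)})^n$ is an identity of $\Gamma$ exactly when $g\notin\{1,t\}$. Hence $s=t$. Put $T=\{1,t\}$.

Next, the restrictions of $\Gamma$ and $\Delta$ to $J$ have the same graded identities. Indeed, by Lemma~\ref{basic}(i), in any grading $J\cap A_g$ consists of the sums of associators of homogeneous elements whose degrees have product $g$. So a polynomial is an identity of $J$ if and only if it becomes an identity of $A$ under every replacement of its variables by such sums of associators in new variables.

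We claim that the sequence of cosets $(Th_i)$ equals $(Tg_i)$ or its reverse. Suppose not. Then $Th_k\ne Tg_k$ and $Th_l\ne Tg_{n-l}$ for some $k$ and $l$. A graph with at most two edges and no loops is bipartite, so there is a colouring $c\colon G\to\{0,1\}$, constant on each coset $Tg$, such that
\[
c(h_k)\ne c(g_k),\qquad c(h_l)\ne c(g_{n-l}).
\]
In either grading write $J=J_{[0]}\oplus J_{[1]}$, where $J_{[a]}$ is the sum of the components of $J$ whose degrees have colour $a$. In $\Gamma$ we have $e_{ij}\in A_{g_{ij}}+A_{tg_{ij}}$, so $J_{[a]}$ is spanned by the $e_{ij}$, $i<j$, with $c(g_{ij})=a$. The same holds in $\Delta$ with $h_{ij}$ in place of $g_{ij}$.

By Lemma~\ref{cohn}, $F(x_0,x_1)=\{x_{c(g_1)}\cdots x_{c(g_{n-1})}\}$ is a Jordan polynomial. For $u_0,u_1\in J$,
\[
F(u_0,u_1)=\Bigl(\,\prod_{i=1}^{n-1}(u_{c(g_i)})_{i,i+1}+\prod_{i=1}^{n-1}(u_{c(g_{n-i})})_{i,i+1}\Bigr)e_{1n}.
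\]
Take $u_a\in J_{[a]}$. In $\Delta$ the value is always 0, because the $k$-th factor of the first product and the $l$-th factor of the second vanish. In $\Gamma$ the choice $u_a=\sum_{c(g_i)=a}e_{i,i+1}$ gives $e_{1n}$ or $2e_{1n}$. Now substitute $x_a=\sum_{c(g)=a}x^{(g)}$ in $F$, with $g$ running over the union of the two supports. The result is a graded identity of $J$ for $\Delta$ but not for $\Gamma$. This contradiction proves the claim.

Since $\eta=\rev\eta$ when $t\ne1$, it remains only to show that $h_q=g_q$ when $t\ne1$ and $n=2q$. By \eqref{prod}, the left normed monomial $x_1^{(g_1)}\circ\cdots\circ x_{n-1}^{(g_{n-1})}$ has a nonzero value on $J$ for $\Gamma$, hence also for $\Delta$. That value is a multiple of $e_{1n}$, so $g_{1n}=h_{1n}$, that is,
\[
g_1^2\cdots g_{q-1}^2\,g_q=h_1^2\cdots h_{q-1}^2\,h_q.
\]
For $i<q$ the element $t$ commutes with $g_i$, and $h_i\in Tg_i$ gives $h_i^2=g_i^2$. Therefore $h_q=g_q$.
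\end{proof}

Theorems~\ref{structure} and~\ref{iso} complete the proof of Theorem~\ref{main}. They also give the lists of \cite{KY}. Indeed, an elementary grading has $t=1$, since $e_{ii}\circ e_{ii}=2e_{ii}$ forces $D\subseteq A_1$. An MT grading has $t\ne1$, since the non-nilpotent elements $Y^+_{11}$ and $Y^-_{11}$ have different degrees.

\begin{Cor}
Let $G$ be abelian. The isomorphism classes of elementary $G$-gradings on $\UJ_n$ are parametrized by the sequences in $G^{n-1}$ up to reversal. Those of MT gradings are parametrized by an element $t$ of order 2 together with an element of $(G/\langle t\rangle)^{(n-1)/2}$ if $n$ is odd, or of $(G/\langle t\rangle)^{(n-2)/2}\times G$ if $n$ is even. No class belongs to both families.\qed
\end{Cor}

\end{document}
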